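\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Short Proof for Optimal General Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $B$-matching of a graph is a set of edges in which the degree of each vertex $v$ lies in a prescribed set $B(v)$. Dudycz and Paluch proved that, when no $B(v)$ has a gap longer than $1$, every $B$-matching that is not of maximum weight can be improved to one of \emph{neighbouring type}. This gives a polynomial time algorithm for the maximum weight $B$-matching. Their proof, and the simpler one found later by Kobayashi, both rest on a case analysis.

We replace the case analysis by a one-page induction, which cuts the instance in two at a well-chosen \emph{infeasible} set of edges. We recover the structural theorem and the algorithm, with the same running time. The only outside result we use is an algorithm for weighted $f$-factors, and the structural theorem does not need it.
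\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph with $n$ vertices and $m\ge 1$ edges. Parallel edges and loops are allowed, and a loop adds $2$ to the degree. We write $d_F(v)$ for the degree of $v$ in $F\subseteq E$. Suppose that each vertex $v$ comes with a nonempty set $B(v)\subseteq\{0,1,\dots,d_E(v)\}$. We call $F$ a \emph{$B$-matching} if $d_F(v)\in B(v)$ for all $v$. A \emph{gap} of $B(v)$ is a maximal run of consecutive integers that lie between $\min B(v)$ and $\max B(v)$ and are missing from $B(v)$. For arbitrary sets $B(v)$, even the existence of a $B$-matching is NP-complete to decide \cite{Lovasz}. Throughout the paper we assume that \emph{no gap has length greater than $1$}.

Given weights $w:E\to\mathbb R$, we look for a $B$-matching $F$ that maximizes $w(F)=\sum_{e\in F}w(e)$. Weights may be negative, so this includes minimization.

\medskip\noindent
{\bf Previous work} Under the assumption on gaps, Lov\'asz \cite{Lovasz} described the structure of the existence problem and Cornu\'ejols \cite{Cor} solved it in polynomial time. Szab\'o \cite{Szabo} solved the weighted problem for \emph{uniform} instances, in which each $B(v)$ is an arithmetic progression with difference $1$ or $2$.

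The general weighted problem was settled by Dudycz and Paluch \cite{DP}. Their main theorem says that a $B$-matching is optimal as soon as no $B$-matching of neighbouring type is heavier, a condition that can be tested on $O(n^2)$ uniform instances. Together with weight scaling this gives running time $O(mn^6\log W)$ on simple graphs with integer weights bounded by $W$. The proof decomposes the difference of two $B$-matchings into canonical paths and examines, in many cases, how two such paths can meet.

The simplest proof we know of is due to Kobayashi \cite{Kob}, and it is the work closest to ours. He joins two solutions by a chain of neighbouring ones and rearranges the chain, which reduces the theorem to a lemma about two solutions at distance $4$. To prove that lemma he derives several properties of a minimal counterexample and then distinguishes cases by the number of vertices whose type changes. He also shows that the best neighbour closes a fixed fraction of the difference to the optimum, so that scaling is unnecessary.

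\medskip\noindent
{\bf Our results} We give a short proof of the theorem of Dudycz and Paluch, for real weights and in Kobayashi's quantitative form (Theorem~\ref{thm:main}). The polynomial time algorithms follow (Theorems~\ref{thm:card} and~\ref{thm:weight}).

The new ingredient is the proof of Lemma~\ref{lem:key}. It applies the induction hypothesis on both sides of a set of edges that \emph{violates} the degree constraints, and adds the two resulting inequalities. It needs no canonical paths, no chain of intermediate solutions, no reduction to distance $4$ and no classification of vertices.

The surrounding framework is not new. Neighbouring types, the use of alternating trails and the local search come from \cite{DP}. From \cite{Kob} we take the distance between solutions, the idea of keeping only the endpoints and the weight of each trail, the count of violated constraints, and the device of subtracting an average from all weights.

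\medskip\noindent
{\bf Related work} Kobayashi's results hold for a class of jump systems that contains the degree sequences of subgraphs; here we treat graphs only. Shao and \v Zivn\'y \cite{SZ} gave a strongly polynomial algorithm, and a separate proof of the structural theorem, for the case where each $B(v)$ is uniform or a translate of $\{0,1,3\}$ or $\{0,2,3\}$. Seb\H{o} \cite{Sebo} gives a short treatment of the existence and minimum deficiency problems and surveys the area.

\medskip\noindent
{\bf Organization} Section~\ref{sec:uniform} recalls how the uniform instances that we need are solved. Section~\ref{sec:structure}, which can be read on its own, contains the whole proof of the main theorem. Sections~\ref{sec:card} and~\ref{sec:weight} derive the algorithms for cardinality and for weights.

\section{Uniform $B$-matching}\label{sec:uniform}

An \emph{$f$-factor} is a set of edges with degree exactly $f(v)$ at every vertex $v$. Gabow \cite{Gabow} showed that in a multigraph with $n$ vertices and $m$ edges, loops allowed, one can find a maximum weight $f$-factor, or conclude that there is no $f$-factor, in time $O\big((m+n\log n)\sum_v f(v)\big)$. Put
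\[
T=m(m+n\log n),
\]
so that $T=O(n^4)$ for simple graphs. The following reduction is well known; see for instance \cite{DP}.

\begin{theorem}\label{thm:uniform}
If $B(v)=\{a(v),a(v)+2,\dots,b(v)\}$ for every $v$, then in time $O(T)$ one can find a maximum weight $B$-matching or conclude that no $B$-matching exists.
\end{theorem}

\begin{proof}
Attach $(b(v)-a(v))/2$ loops of weight $0$ to each vertex $v$. A subset of $E$ is a $B$-matching exactly when some of the new loops complete it to a $b$-factor. Since $\sum_v b(v)\le 2m$, the new graph has at most $2m$ edges, and Gabow's algorithm takes time $O(T)$.
\end{proof}

\section{Structure of general $B$-matchings}\label{sec:structure}

A \emph{break} of a set of integers is a pair $\{k,k+1\}$ contained in it. Successive elements of $B(v)$ differ by $1$ or $2$. Hence cutting $B(v)$ in the middle of each break divides it into \emph{blocks} of the form $\{a,a+2,\dots,b\}$. The \emph{type} of a $B$-matching $M$ records, for each $v$, the block that contains $d_M(v)$.

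\begin{definition}
For $B$-matchings $M$ and $N$, let $\dist(M,N)$ be the sum over all $v$ of the number of breaks of $B(v)$ contained in the closed interval with ends $d_M(v)$ and $d_N(v)$. We say that $N$ is of \emph{neighbouring type} to $M$ if $\dist(M,N)\le 2$.
\end{definition}

The contribution of $v$ to $\dist(M,N)$ has the parity of $d_N(v)-d_M(v)$. Degree sums are even, so $\dist(M,N)$ is even. Thus $N$ is of neighbouring type to $M$ exactly when, in passing from $M$ to $N$,
\begin{itemize}
\item no vertex changes its block, or
\item exactly two vertices change their blocks, each moving to an adjacent one, or
\item exactly one vertex changes its block, moving two blocks up or down.
\end{itemize}
These are the three cases of the definition in \cite{DP}.

The proof of the main theorem has two parts. Lemma~\ref{lem:trails} turns the symmetric difference $M\oplus N$ into an auxiliary graph in which $M$ corresponds to the empty set and $N$ to the set of all edges. Lemma~\ref{lem:key} bounds the number of breaks in such a graph when these two sets are the only optimal solutions. In auxiliary graphs we also permit edges with no endpoints, which count in no degree.

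\begin{lemma}\label{lem:trails}
Let $M,N\subseteq E$. Put $\sigma(v)=1$ if $d_N(v)\ge d_M(v)$ and $\sigma(v)=-1$ otherwise. There is an auxiliary graph $(V,K)$, whose edges are the classes of a partition of $M\oplus N$, such that for every $X\subseteq K$ the set $M_X=M\oplus\bigcup_{P\in X}P$ satisfies
\[
d_{M_X}(v)=d_M(v)+\sigma(v)\,d_X(v)\qquad\text{for all }v\in V.
\]
\end{lemma}

\begin{proof}
At each vertex $v$, form as many disjoint pairs as possible, each consisting of an end of an edge of $M\setminus N$ and an end of an edge of $N\setminus M$. The ends left unpaired at $v$ all belong to $N\setminus M$ if $\sigma(v)=1$, and all belong to $M\setminus N$ if $\sigma(v)=-1$. Following the pairs partitions $M\oplus N$ into alternating trails, each with two unpaired ends or none. Let $K$ be the set of these trails, the endpoints of a trail being the vertices at its unpaired ends. When a trail is switched, each of its pairs at $v$ leaves the degree of $v$ unchanged, and each of its unpaired ends at $v$ changes the degree by $\sigma(v)$.
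\end{proof}

We come to the key lemma. For a family $A=(A(v))_{v\in V}$ of sets of integers, $\beta(A)$ denotes the total number of breaks of the sets $A(v)$. The idea is to cut the instance at an infeasible set $Z$. Each of the two halves will have at most two breaks by induction, and at least two of these breaks will have been created by the cut.

\begin{lemma}\label{lem:key}
Let $(V,K)$ be an auxiliary graph. For each $v$ let $A(v)$ be a set of integers with minimum $0$, maximum $d_K(v)$ and no gap longer than $1$. Suppose that there are weights $c:K\to\mathbb R$ such that $c(K)=0$ and $c(F)<0$ for every $A$-matching $F$ other than $\emptyset$ and $K$. Then $\beta(A)\le 2$.
\end{lemma}

\begin{proof}
We use induction on $|K|$. If $|K|\le1$, then $\beta(A)\le\sum_v d_K(v)\le 2$. Let $|K|\ge2$. Call $F\subseteq K$ \emph{proper} if $\emptyset\ne F\ne K$, and call $v$ \emph{wrong} in $F$ if $d_F(v)\notin A(v)$.

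We may assume that distinct proper sets have distinct weights. Indeed, the strict inequalities survive a small perturbation of $c$ within the hyperplane $c(K)=0$. No equation $c(F)=c(F')$ between distinct proper sets holds on the whole hyperplane, because the difference of their incidence vectors is not constant.

\smallskip\noindent
\emph{Choosing the cut.} There is a proper set of nonnegative weight, for example a heaviest single edge. Among all such sets consider those with the fewest wrong vertices, and let $Z$ be the heaviest of them. Let $D$ be the set of vertices wrong in $Z$. By hypothesis $D\neq\emptyset$; fix $u\in D$. The choice of $Z$ gives the following.
\begin{itemize}
\item[$(*)$] If $F\ne Z$ is proper and all its wrong vertices lie in $D$, then $c(F)<c(Z)$. If in addition $u$ is not wrong in $F$, then $c(F)<0$.
\end{itemize}

\noindent
\emph{Each half has at most two breaks.} Let $(S,s)$ be either $(Z,-1)$ or $(K\setminus Z,+1)$. Then $Z\oplus S$ is $\emptyset$ or $K$, and for every $X\subseteq S$ we have
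\[
d_{Z\oplus X}(v)=d_Z(v)+s\,d_X(v),\qquad c(Z\oplus X)=c(Z)+s\,c(X).
\]
On the graph $(V,S)$ consider the degree constraints
\[
A_S(v)=\{0\}\cup\{k:\ 1\le k\le d_S(v),\ \ d_Z(v)+sk\in A(v)\}.
\]
The set $A_S(v)$ has minimum $0$, maximum $d_S(v)$ and no gap longer than $1$. Since $u$ is wrong in $Z$ but not in $Z\oplus S$, some edge $e\in S$ is incident to $u$. Put $c_S(e)=s\,c(e)+c(Z)$, and $c_S(f)=s\,c(f)$ for all other $f\in S$. For $X\subseteq S$ this gives
\[
c_S(X)=\begin{cases}
c(Z\oplus X)&\text{if }e\in X,\\
c(Z\oplus X)-c(Z)&\text{if }e\notin X.
\end{cases}
\]
In particular $c_S(S)=0$.

Let $X$ be an $A_S$-matching other than $\emptyset$ and $S$. Then $F=Z\oplus X$ is proper and differs from $Z$. By the definition of $A_S$, a vertex $v$ that is wrong in $F$ has $d_X(v)=0$. So all wrong vertices of $F$ lie in $D$, and $u$ is not among them if $e\in X$. By $(*)$, $c_S(X)<0$ whether or not $e\in X$. As $|S|<|K|$, the induction hypothesis gives $\beta(A_S)\le2$.

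\smallskip\noindent
\emph{Counting.} Up to reflection and translation, $A_Z(v)$ and $A_{K\setminus Z}(v)$ are the parts of $A(v)\cup\{d_Z(v)\}$ that lie at or below $d_Z(v)$ and at or above $d_Z(v)$. Each break of $A(v)\cup\{d_Z(v)\}$ belongs to exactly one of the two parts. For $v\notin D$ this set is just $A(v)$. For $v\in D$ it has two more breaks than $A(v)$, because $d_Z(v)$ fills a gap of length $1$. Therefore
\[
\beta(A)+2|D|=\beta(A_Z)+\beta(A_{K\setminus Z})\le4,
\]
and $|D|\ge1$ gives $\beta(A)\le2$.
\end{proof}

As an example, join $u$ and $v$ by three edges of weights $3,-1,-2$, and let $A(u)=\{0,2,3\}$ and $A(v)=\{0,1,3\}$. Here $Z$ consists of the edge of weight $3$, and $D=\{u\}$. The constraints at $u$ and $v$ are $\{0,1\},\{0,1\}$ in the half $Z$, and $\{0,1,2\},\{0,2\}$ in the other half. Each half has two breaks, and two of the four were created by the cut.

\begin{theorem}\label{thm:main}
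Let $w:E\to\mathbb R$, and let $M$ and $N$ be $B$-matchings with $w(N)>w(M)$. Then there is a $B$-matching $M'$ of neighbouring type to $M$ such that
\[
w(M')-w(M)\ \ge\ \frac{w(N)-w(M)}{m}\ >\ 0 .
\]
\end{theorem}

\begin{proof}
Take $K$ and $\sigma$ from Lemma~\ref{lem:trails}, so that $M_K=N$ and $1\le|K|\le m$. For $P\in K$ put $g(P)=w(P\setminus M)-w(P\cap M)$. Then $w(M_X)=w(M)+g(X)$ for all $X\subseteq K$.

Let $\rho$ be the maximum of $g(X)/|X|$ over the nonempty sets $X\subseteq K$ for which $M_X$ is a $B$-matching, and let $X$ be an inclusion-minimal such set attaining $\rho$. Since $K$ is a candidate, $\rho\ge (w(N)-w(M))/m>0$. Hence $M'=M_X$ gains $g(X)=\rho|X|\ge\rho$, as required.

It remains to bound $\dist(M,M')$. On the graph $(V,X)$ put
\[
A(v)=\{k:\ 0\le k\le d_X(v),\ \ d_M(v)+\sigma(v)k\in B(v)\}.
\]
Up to reflection and translation, this is the part of $B(v)$ from $d_M(v)$ to $d_{M'}(v)$. So it contains $0$ and $d_X(v)$, it has no gap longer than $1$, and $\beta(A)=\dist(M,M')$. A set $Y\subseteq X$ is an $A$-matching exactly when $M_Y$ is a $B$-matching. Give each $P\in X$ the weight $c(P)=g(P)-\rho$. Then $c(X)=0$, and by the choice of $X$ we have $c(Y)<0$ for every $A$-matching $Y$ other than $\emptyset$ and $X$. Lemma~\ref{lem:key} yields $\dist(M,M')\le2$.
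\end{proof}

In particular, a $B$-matching that is not of maximum weight can be improved to one of neighbouring type. This is Theorem~2 of \cite{DP}.

\section{Algorithm for a maximum cardinality $B$-matching}\label{sec:card}

We use the local search of \cite{DP} and, as in \cite{Kob}, always move to a best neighbour.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
\medskip
{\bf Algorithm 1. Local search from a given $B$-matching $M$}
\begin{enumerate}
\item Find a heaviest $B$-matching $M'$ of neighbouring type to $M$.
\item If $w(M')>w(M)$, set $M\leftarrow M'$ and go to step 1. Otherwise output $M$.
\end{enumerate}
\smallskip
\end{minipage}}

\medskip
By Theorem~\ref{thm:main}, the output has maximum weight. The three cases listed in Section~\ref{sec:structure} allow $O(n^2)$ types for $M'$. The $B$-matchings of one type are those of an instance in which each $B(v)$ is replaced by one of its blocks. By Theorem~\ref{thm:uniform}, one round therefore takes time $O(n^2T)$.

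\begin{theorem}\label{thm:card}
In time $O(mn^2T)$ one can find a $B$-matching of maximum or minimum cardinality, or conclude that no $B$-matching exists. For simple graphs this is $O(mn^6)$.
\end{theorem}

\begin{proof}
A first $B$-matching can be obtained from Algorithm~1 itself, by the usual method of artificial variables. Add a vertex $r$ with all degrees permitted, and join it to each $v\in V$ by $\min B(v)$ parallel edges. There are at most $2m$ new edges, and they form a $B$-matching of the enlarged graph. Give them weight $-1$, give the old edges weight $0$, and run Algorithm~1 from this $B$-matching. It stops after at most $2m$ improvements. If the final weight is $0$, the output is a $B$-matching of $G$. Otherwise $G$ has none.

Starting from a $B$-matching of $G$, run Algorithm~1 with all weights equal to $1$, or all equal to $-1$. It stops after at most $m$ improvements.
\end{proof}

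\section{Algorithm for a maximum weight $B$-matching}\label{sec:weight}

The same algorithm is polynomial for general integer weights. As Kobayashi \cite{Kob} observed, this follows from the quantitative form of the structural theorem.

\begin{theorem}\label{thm:weight}
Let the weights be integers of absolute value at most $W$, where $W\ge2$. In time $O(mn^2T\log W)$ one can find a maximum weight $B$-matching or conclude that no $B$-matching exists. For simple graphs this is $O(mn^6\log W)$.
\end{theorem}

\begin{proof}
Find a $B$-matching by Theorem~\ref{thm:card} and run Algorithm~1 from it. Let $\Delta$ be the optimal weight minus the current weight. Initially $\Delta\le mW$. While $\Delta>0$, Theorem~\ref{thm:main} applied to an optimal $N$ shows that each round multiplies $\Delta$ by at most $1-1/m$. After $\lceil m\ln W\rceil$ rounds we thus have $\Delta\le m$. Since $\Delta$ is an integer, at most $m$ further improvements follow. In total there are $O(m\log W)$ rounds, each taking time $O(n^2T)$.
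\end{proof}

\end{document}
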